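\documentclass[10pt,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Fountain Codes with Sublogarithmic Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many symbols of a Fountain code must be read to recover one piece of the input? For $k$ input symbols, the repairable Fountain codes of Asteris and Dimakis use $O(\log k)$, and their parities cannot be made sparser. We show that the answer is polynomial in $\log\log k$, even when the reader has barely enough symbols to decode.

For every $\epsilon>0$ we construct systematic binary Fountain codes with near-linear encoding and decoding time. With high probability, a received set of $(1+\epsilon)k$ symbols contains $\log k$ disjoint repair groups for every input symbol, each of size $(\log k)^{o(1)}$. If symbols are $\log k$ bits long and different bits may use different groups, the size drops to $(\log\log k)^{3+o(1)}$. Conversely, every code, linear or not and with any symbol length, needs groups of size $\Omega(\epsilon^{-1}\log\log k)$.
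\end{abstract}

\section{Introduction}

A Fountain code \cite{LT,Raptor} turns $k$ input symbols into an unlimited supply of independently generated symbols, about $(1+\epsilon)k$ of which suffice to decode. A storage system asks for more. The input should be stored verbatim. A symbol that cannot be reached should be computable from a small \emph{repair group} of other symbols; the size of the group is the \emph{locality}. There should also be many disjoint groups, so that several readers can be served at once; their number is the \emph{availability}.

Asteris and Dimakis \cite{AD} obtained all of these properties by letting each parity combine $O(\log k)$ random input symbols. A parity and its neighbors form a repair group, so locality and availability are both logarithmic. They also proved that their parities need degree $\Omega(\log k)$, since otherwise some input symbol is not covered. This suggests that $\log k$ is the price of locality in a rateless code.

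Two questions remain. First, the lower bound concerns the degree of the parities, and small repair groups need not come from sparse parities. Second, a group is useful only if all its members can be reached. When a constant fraction of the symbols is missing, a given group of logarithmic size survives with polynomially small probability. One would like small groups \emph{inside the received set}, for as long as that set is large enough to decode.

\textbf{Our Contribution:}
We determine the best locality in this stronger sense, up to a polynomial. For fixed $\epsilon$ and failure probability $1/\mathrm{poly}(k)$, the results are as follows.

\begin{itemize}
\item Every input symbol can be rebuilt from
\[
\exp\big(O(\sqrt{\log\log k\,\log\log\log k})\big)=(\log k)^{o(1)}
\]
received symbols, in $\log k$ disjoint ways.
\item If symbols have $\log k$ bits, every input bit can be rebuilt from $(\log\log k)^{3+o(1)}$ received symbols, again in $\log k$ disjoint ways. Each helper sends one bit. This is the symbol length already required by the analysis in \cite{AD}.
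\item No code achieves locality $o(\log\log k)$. Below the bound, the probability that all bits can be read locally is at most $2e^{-\sqrt k}$.
\end{itemize}

The codes are systematic and use only exclusive-or operations. Parities can be repaired with the same locality. Encoding and decoding take $(\log k)^{O(1)}$ operations per input bit, so the codes also combine locality with near-linear decoding, as asked in \cite{AD}.

The results have limits. They are asymptotic, and we make no claim for practical values of $k$. For bits, the exponent of $\log\log k$ is only located between $1$ and $3$. For whole symbols the gap is larger. Section~\ref{sec:perspective} shows that substantially improving the whole-symbol upper bound would require constant-rate codes with better availability than any we know.

\section{Problem Description}

The input consists of $k$ symbols of $\ell$ bits each. A \emph{systematic Fountain code} first draws a public random seed. Its encoded symbols are the $k$ input symbols and a sequence of parities, which are independent and identically distributed given the seed. Each parity is an $\ell$-bit function of the input, and a header identifies that function.

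\begin{itemize}
\item A \emph{received set of overhead $\epsilon$} consists of the input symbols indexed by a set $I$ together with $N$ parities, where $|I|+N\ge(1+\epsilon)k$. The set $I$ and the number $N$ are arbitrary but do not depend on the randomness of the code.
\item A \emph{repair group for a bit} is a set of encoded symbols whose values determine that bit, for every input. A \emph{repair group for a symbol} is a set that does so for all its bits.
\item A set of encoded symbols is \emph{$r$-readable} if it contains a repair group of size at most $r$ for every input bit.
\end{itemize}

The reader knows which symbols are present and what their headers are. Locality counts the symbols whose contents it uses. In a linear code over $\F_2$, a bit is the sum of one linear function of each member of its repair group. Locality $r$ therefore means that $r$ bits are downloaded per bit recovered, whether or not the bits of a symbol share their groups.

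We want a received set of overhead $\epsilon$ to be $r$-readable with probability at least $1-\delta$, for $r$ as small as possible. An $r$-readable set determines the whole input, so this includes the usual near-MDS requirement.

\section{Prior Work}
\label{sec:prior}

LT and Raptor codes \cite{LT,Raptor} decode quickly but were not designed for local repair. Gummadi \cite{Gummadi} gave systematic variants with low expected repair cost, at an overhead that cannot be made arbitrarily small. The codes of \cite{AD} have arbitrarily small overhead and logarithmic locality, and were made secure against eavesdroppers in \cite{KRG}. Mazumdar, Chandar and Wornell \cite{MCW} studied locality near capacity for the repair of a single symbol when all other symbols are present. We know of no earlier Fountain code with locality $o(\log k)$ inside the received set.

Availability for block codes was studied in \cite{RPDV,TBF} and is closely related to local decoding \cite{KT}. At constant rate, availability $t$ requires locality $\Omega(\log t)$ \cite{KT,TBF}. The multiplicity codes of Kopparty, Saraf and Yekhanin \cite{KSY} achieve locality $\exp(O(\sqrt{\log t\log\log t}))$, with the parameters of Kopparty, Meir, Ron-Zewi and Saraf \cite{KMRS}. This is still the benchmark in recent work \cite{DHIP}. Disjoint repair groups in multiplicity codes are studied in \cite{AY,LW}.

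We borrow from these works. Precoding is the idea behind Raptor codes. Mixing the symbols of a high-rate code in small blocks to approach capacity is due to Alon, Edmonds and Luby \cite{AEL}, and was applied to local decoding in \cite{KMRS}. Our whole-symbol bound carries that method to the systematic rateless setting, and uses the fact that availability of order $\log k$ is enough there. Recovering derivatives along lines goes back to \cite{WY,KSY}. For the bit bound we store the derivatives in a basis in which each bit is recovered from a single three-dimensional flat. The converse combines the sampling argument of Katz and Trevisan \cite{KT} with a packing argument for small sets of erasures.

\section{Fountain Codes with Sublogarithmic Locality}
\label{sec:construction}

The construction starts from a short \emph{precode}. This is a systematic $\F_2$-linear code with $n_0$ symbols of $\ell$ bits, of which $k_0$ are input symbols. Number its positions $0,\dots,n_0-1$, with the $n_0-k_0$ check symbols first. The other parameter is an integer $b$.

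\emph{Precoding.} Let $g=\lceil k/(bk_0)\rceil$ and take $gb$ copies of the precode. They have $k'=gbk_0$ input positions, which we call \emph{slots}. The seed is a uniformly random injection of the $k$ input symbols into the slots. Unused slots hold zero. Each copy is encoded separately.

\emph{Binning.} Divide the copies into $g$ batches of $b$ copies. Each batch has $n_0$ \emph{bins}, so there are $B=gn_0$ bins in all. Symbol $j$ of copy $c\in\{0,\dots,b-1\}$ goes to bin
\begin{equation}\label{eq:shift}
j+\lfloor cn_0/b\rfloor \pmod{n_0}
\end{equation}
of its batch. Every bin holds exactly one symbol from each copy in its batch. The shifts spread the check symbols evenly over the bins.

\emph{Parities.} To generate a parity, choose a bin uniformly at random and add up a uniformly random subset of its $b$ symbols.

Every encoded symbol thus belongs to one bin. A bin is \emph{solved} if the coefficient vectors of its received symbols span $\F_2^b$. In that case $b$ of them determine its contents. To read a bit, the reader finds a repair group of the precode that lies entirely in solved bins. The bins are so small that some of them will be unsolved, and the availability of the precode lets the reader avoid those.

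\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\epsilon\le1$ and $0<\delta<1$. Let $t\ge\max\{16,\ln(k/\delta)\}$ be an integer with $(t/\epsilon)^C\le k$, and put $\Lambda=\epsilon^{-1}\ln t$. There is a systematic $\F_2$-linear Fountain code such that every received set of overhead $\epsilon$ has these properties with probability at least $1-\delta$:
\begin{enumerate}
\item[(i)] it contains $t$ pairwise disjoint repair groups of size at most $r$ for every input bit;
\item[(ii)] it contains a repair group of size at most $r$ for every bit of every possible parity.
\end{enumerate}
No group uses the symbol being repaired. The value of $r$ can be taken to be either of the following.
\begin{enumerate}
\item[(a)] For every $\ell$, with all bits of a symbol sharing the same groups,
\[
r=\Lambda^{O(1)}\exp\big(O(\sqrt{\ln t\,\ln\Lambda})\big).
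\]
\item[(b)] For $\ell_0\le\ell\le k$,
\[
r=O\big(\epsilon^{-5}\Lambda^3\ln^2\Lambda\big).
\]
Here $\ell_0\le(t/\epsilon)^{O(1)}$, and $\ell_0=o(t)$ as $t\to\infty$ with $\epsilon$ fixed.
\end{enumerate}
Precoding and decoding take $k\ell\,(t/\epsilon)^{O(1)}$ operations. Each parity takes $O(\epsilon^{-2}\ln r)$ symbol additions.
\end{theorem}

For fixed $\epsilon,\rho>0$, take $\delta=k^{-\rho}$ and $t=\lceil(1+\rho)\ln k\rceil$. This gives the two upper bounds of the introduction. The next theorem is the converse.

\begin{theorem}\label{thm:converse}
Let $k$ be sufficiently large, and let $k^{-1/10}\le\epsilon\le1$ with $\epsilon k$ an integer. Consider $n=(1+2\epsilon)k$ encoded symbols, each an arbitrary $\ell$-bit function of the input. If
\begin{equation}\label{eq:lower}
r<\frac1{5\epsilon}\,\ln\frac{\epsilon\ln k}{3\ln^2(6/\epsilon)},
\end{equation}
then a uniformly random set of $(1+\epsilon)k$ of them is $r$-readable with probability at most $2e^{-\sqrt k}$.
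\end{theorem}

The theorem applies to every Fountain code. Indeed, $(1+\epsilon)k$ parities have the same distribution as a uniformly random subset of that size among $n$ parities, and we may condition on the seed and on those $n$ parities. In the same way it applies to random symbols of any block code of length at least $n$.

\begin{corollary}
Fix $0<\epsilon\le1$ and $\rho>0$, and let $\log_2k\le\ell\le k$. Let $r^*$ be the least $r$ for which some systematic Fountain code makes every received set of overhead $\epsilon$ $r$-readable with probability at least $1-k^{-\rho}$. Then, as $k\to\infty$,
\[
\frac{1-o(1)}{5\epsilon}\,\ln\ln k\ \le\ r^*\ \le\ (\ln\ln k)^{3+o(1)}.
\]
\end{corollary}

For the lower bound, apply Theorem~\ref{thm:converse} with overhead $\lceil\epsilon k\rceil/k$.

\section{An Availability Perspective}
\label{sec:perspective}

There is no conflict between Theorem~\ref{thm:main} and the converse in \cite{AD}. One of our parities may depend on up to $bk_0$ input symbols, which is more than logarithmic. The repair groups come from the checks of the precode instead of from the supports of the parities.

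The quantity that governs locality is availability. A reader must get past the unluckiest pattern of erasures among $k$ symbols, and for that it needs about $\log k$ disjoint options. The next two theorems make this precise in both directions.

\begin{theorem}\label{thm:reduction}
Let $0<\epsilon\le1$, $0<\delta<1$ and $\ell\le k$, and let $t\ge\ln(k/\delta)$ be an integer. Suppose that $k_0\ge(1-\epsilon/16)n_0$, and that every bit of every precode symbol has $8t$ pairwise disjoint repair groups, each made of at most $r_0$ other precode symbols. Put
\[
b=\lceil48\,\epsilon^{-2}\ln(4r_0)\rceil
\]
and assume $k\ge16bn_0/\epsilon$. Then the code of Section~\ref{sec:construction} satisfies (i) and (ii) of Theorem~\ref{thm:main} with $r=r_0b^2$ and probability at least $1-\delta$. No group uses the symbol being repaired.
\end{theorem}

\begin{theorem}\label{thm:back}
Let $k$ and $\epsilon$ be as in Theorem~\ref{thm:converse}, and let $\ell=1$. Suppose that $(1+\epsilon)k$ parities of a linear Fountain code are $r$-readable with probability at least $1/2$. Then there is a binary linear code of rate at least $(1-\epsilon/2)/(1+2\epsilon)$ in which every message bit has more than
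\[
\frac{\ln k}{3r\ln(6/\epsilon)}
\]
pairwise disjoint repair groups of size at most $r$.
\end{theorem}

Suppose that Theorem~\ref{thm:main}(a) could be improved, for linear codes and $\ell=1$, to $r=\exp((\log\log k)^c)$ with $c<1/2$. Theorem~\ref{thm:back} would then give constant-rate binary codes with availability $t$ and locality $\exp(O((\log t)^c))$. This would beat multiplicity codes, and to our knowledge no such codes are known.

\section{Analysis and Proofs}

We use Hoeffding's inequality and the following Chernoff bounds. If $X$ is a sum of independent Bernoulli and Poisson variables with mean $\mu$, and $a>0$, then
\begin{align}
\Pr(X\le\mu-a)&\le e^{-a^2/(2\mu)},\label{eq:lowtail}\\
\Pr(X\ge\mu+a)&\le e^{-a^2/(2(\mu+a))}.\label{eq:uptail}
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}

We build a precode and apply Theorem~\ref{thm:reduction}, which is proved in Section~\ref{sec:redproof}.

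The \emph{$s$-jet} of a polynomial $f$ at a point $x$ is the part of $f(x+Z)$ of total degree less than $s$ in $Z$. We need the following case of the multiplicity Schwartz--Zippel lemma of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}.

\smallskip
\noindent\textbf{Fact.} \emph{Let $S\subseteq\F_q$. A polynomial in $m$ variables over $\F_q$ of total degree less than $s|S|$ is determined by its $s$-jets at the points of $S^m$.}

\begin{lemma}\label{lem:cells}
Let $0<\eta<1/2$ and $m\ge4$. Let $q\ge2m/\eta$ be a power of two, and put
\[
s=\lceil2m^2/\eta\rceil,\qquad L=\binom{s+m-1}{m}\log_2q.
\]
There is a binary linear code of rate at least $1-\eta$ whose coordinates are divided into $q^m$ cells of $L$ bits, with the following property. For every coordinate there are $q^{m-3}$ pairwise disjoint sets of cells that determine it. Each set has at most $q^3$ cells and omits the cell of that coordinate.
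\end{lemma}

\begin{proof}
The messages are the polynomials $f$ over $\F_q$ in $m$ variables of degree at most $d=s(q-1)-1$. Cell $x\in\F_q^m$ holds the $s$-jet of $f$ at $x$, which takes $L$ bits. By the Fact, the encoding is injective. Its rate is
\begin{align*}
\frac{\binom{d+m}{m}}{q^m\binom{s+m-1}{m}}
&=\prod_{i=1}^m\frac{d+i}{q(s+i-1)}
\ge\Big(\frac{q-1}{q}\cdot\frac{s}{s+m}\Big)^m\\
&\ge1-\frac mq-\frac{m^2}{s}\ge1-\eta.
\end{align*}

We now choose the basis in which a jet is stored. For linearly independent $a_1,a_2\in\F_q^m$ and $i+j<s$, consider the coefficient of $\lambda_1^i\lambda_2^j$ in
\[
f(x+\lambda_1a_1+\lambda_2a_2).
\]
This is a linear function of the jet at $x$. Call it a \emph{planar coefficient}.

The planar coefficients determine the jet. To see this, let $P$ be a polynomial of degree less than $s$ such that $P(\lambda_1a_1+\lambda_2a_2)$ is the zero polynomial for all independent $a_1,a_2$. Every point of $\F_{q^2}^m$ has the form $\lambda_1a_1+\lambda_2a_2$ with independent $a_1,a_2\in\F_q^m$ and $\lambda_1,\lambda_2\in\F_{q^2}$. So $P$ vanishes on $\F_{q^2}^m$. Since $s\le4m^2/\eta^2\le q^2$, this forces $P=0$.

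Expand the elements of $\F_q$ in a basis over $\F_2$. The bits of the planar coefficients then span all $\F_2$-linear functions of the jet. Choose $L$ of them that form a basis, and store these as the coordinates of the cell.

Consider a coordinate of cell $x$ that comes from $a_1,a_2$, and let $U$ be their span. There are
\[
(q^{m-2}-1)/(q-1)\ge q^{m-3}
\]
three-dimensional subspaces $U'$ containing $U$. For each one, choose $a_3\in U'\setminus U$ and put
\[
F(\lambda)=f(x+\lambda_1a_1+\lambda_2a_2+\lambda_3a_3).
\]
The $(q-1)^3$ cells with $\lambda\in(\F_q^*)^3$ give the $s$-jets of $F$ at those points. Since $\deg F<s(q-1)$, the Fact shows that they determine $F$. Hence they determine $F(\lambda_1,\lambda_2,0)$ and our coordinate. These cells lie in $x+(U'\setminus U)$. Such sets omit $x$ and are disjoint for different $U'$.
\end{proof}

The next lemma cuts the cells into symbols of a prescribed length, so that the input symbols appear verbatim.

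\begin{lemma}\label{lem:pack}
With the parameters of Lemma~\ref{lem:cells}, let $\ell\ge1$ and $w=L/\ell+2/\eta$. There is a precode with $\ell$-bit symbols such that $n_0\le q^mw$ and $k_0\ge(1-2\eta)n_0$. Each of its bits has $q^{m-3}$ pairwise disjoint repair groups of at most $q^3w$ other symbols.
\end{lemma}

\begin{proof}
Take $\lceil\ell/(\eta L)\rceil$ independent codewords from Lemma~\ref{lem:cells} and merge their corresponding cells. A merged cell has $L'$ bits, where
\[
\ell\le\eta L'\quad\text{and}\quad L'/\ell\le L/\ell+1/\eta.
\]
Fix an information set in each codeword. In each merged cell, arrange the information bits into as many full symbols as possible. These are the input symbols. Set the fewer than $\ell$ remaining information bits to zero and discard them. Arrange the other bits of the cell into check symbols, padding the last one with zeros. A cell yields at most $L'/\ell+1\le w$ symbols.

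Let $M=q^mL'/\ell$, so that $q^m\le\eta M$. There are at least $(1-\eta)M-q^m\ge(1-2\eta)M$ input symbols. There are at most $\eta M+q^m\le2\eta M$ check symbols. Thus $k_0\ge(1-2\eta)n_0$.

The symbols of a cell determine its contents. So each set of cells in Lemma~\ref{lem:cells} gives a repair group of at most $q^3w$ symbols. A padding bit is constant and may use the groups of any other bit of its symbol.
\end{proof}

\subsubsection{Common parameters}
Put $\eta=\epsilon/32$ and
\[
Q=2(\log_2(8t)+4)/\eta=\Theta(\Lambda).
\]
In each case below, $q\ge Q$ is a power of two with $q\le(t/\epsilon)^{O(1)}$. Set $m=3+\lceil\log_q(8t)\rceil$. Then $q\ge2m/\eta$ and $q^{m-3}\ge8t$. Also
\begin{equation}\label{eq:sizes}
q^m\le8tq^4,\qquad L\le s^m\log_2q\le q^{2m+1}.
\end{equation}
So $q^mL$, $n_0$, $r_0=q^3w$ and $b$ are all at most $(t/\epsilon)^{O(1)}$. For a suitable $C$, the precode of Lemma~\ref{lem:pack} satisfies the hypotheses of Theorem~\ref{thm:reduction}.

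\subsubsection{Part (a)}
Take $\ell=1$, and let $q$ be the least power of two that is at least both $Q$ and $\exp(\sqrt{\ln(8t)\ln\Lambda})$. Then
\[
m\le4+\sqrt{\ln(8t)/\ln\Lambda},\qquad s=\Lambda^{O(1)}.
\]
Therefore $q$ and $L\le s^m\log_2q$ are both at most $\Lambda^{O(1)}\exp(O(\sqrt{\ln t\ln\Lambda}))$. The same bound holds for $r_0b^2$. For longer symbols, apply this code to every bit position, with the same random choices.

\subsubsection{Part (b)}
Let $q$ be the least power of two that is at least $Q$, and put $\ell_0=L$. For $\ell\ge\ell_0$ we have $r_0=O(\Lambda^3/\epsilon)$ and $b=O(\epsilon^{-2}\ln\Lambda)$. This gives the stated value of $r$.

By \eqref{eq:sizes}, $\ell_0\le(t/\epsilon)^{O(1)}$. Now fix $\epsilon$ and let $t\to\infty$. Then $q=\Theta(\ln t)$ and $m=\Theta(\ln t/\ln\ln t)$, so eventually $4em/\eta\le q/e$. Since $s+m\le4m^2/\eta$,
\[
\binom{s+m-1}{m}\le\Big(\frac{4em}{\eta}\Big)^m\le q^me^{-m}\le8tq^4e^{-m}.
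\]
As $e^m$ grows faster than every power of $q$, we get $\ell_0=o(t)$.

\subsubsection{Running time}
The bases, the information set and the repair equations for Lemma~\ref{lem:cells} are found by linear algebra in time polynomial in $q^mL$. Each precode bit is a sum of at most $q^mL$ input bits. A parity is a sum of at most $b$ precode symbols.

The decoder keeps at most $2k$ parities, which suffices by the proof of Theorem~\ref{thm:reduction}. It runs Gaussian elimination in every bin. For each input bit it then scans $8t$ groups for one that lies in solved bins, and adds at most $q^3L$ bits. All of this costs $(t/\epsilon)^{O(1)}$ operations per input bit. \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:converse}}

Let $A$ be the random set of $(1+\epsilon)k$ symbols, and put
\[
h=\frac{\ln k}{3\ln(6/\epsilon)}.
\]
The first step shows that readability forces many nearly disjoint repair groups.

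\begin{lemma}\label{lem:core}
Suppose that $A$ is $r$-readable with probability greater than $2e^{-\sqrt k}$. Then there is a set $K$ of at most $\epsilon k/2$ symbols such that every input bit has one of the following properties:
\begin{itemize}
\item it is determined by $K$; or
\item it has more than $h/r$ repair groups of size at most $r$ whose parts outside $K$ are nonempty and pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Call a set $H\subseteq[n]$ \emph{blocking} if $|H|\le h$ and $[n]\setminus H$ is not $r$-readable. The whole set $[n]$ is $r$-readable, so blocking sets are nonempty. Let $H_1,\dots,H_J$ be a maximal family of pairwise disjoint blocking sets, and let $K$ be their union.

Let $D$ contain each symbol independently with probability $\epsilon/6$. Its expected size is at most $\epsilon k/2$, so \eqref{eq:uptail} gives $\Pr(|D|>\epsilon k)\le e^{-\epsilon k/8}$. The complement of $A$ is a uniformly random set of size $\epsilon k$. We can therefore couple $D$ and $A$ so that they are disjoint whenever $|D|\le\epsilon k$.

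If $A$ is $r$-readable and disjoint from $D$, then $D$ contains no $H_j$. The events $H_j\subseteq D$ are independent, and each has probability at least $(\epsilon/6)^h=k^{-1/3}$. Hence
\[
2e^{-\sqrt k}<e^{-\epsilon k/8}+\exp(-Jk^{-1/3}).
\]
For large $k$ the first term on the right is at most $e^{-\sqrt k}$. Thus $J<k^{5/6}$, and $|K|\le k^{5/6}h\le\epsilon k/2$.

Now take an input bit that $K$ does not determine. Each of its repair groups has a nonempty part outside $K$. Among its groups of size at most $r$, choose a maximal family whose outside parts are pairwise disjoint. Let $H$ be the union of those parts. By maximality, $H$ meets every repair group of size at most $r$ for this bit, so $[n]\setminus H$ is not $r$-readable. Since $H$ is disjoint from $K$, it cannot be blocking. So $|H|>h$, and the family has more than $h/r$ members.
\end{proof}

Suppose that $A$ is $r$-readable with probability greater than $2e^{-\sqrt k}$, and take $K$ from the lemma. Let $R$ contain each symbol independently with probability
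\[
\theta=(1+2\epsilon)^{-2}\ge e^{-4\epsilon}.
\]
Every input bit is determined by $K\cup R$ with probability at least $1-\exp(-\theta^rh/r)$.

On the other hand, a set of $j$ symbols determines at most $j\ell$ input bits, because those bits take all possible values. So the expected fraction of the input bits determined by $K\cup R$ is at most
\[
\frac{|K|+\theta n}{k}\le\frac\epsilon2+\frac1{1+2\epsilon}\le1-\frac\epsilon6.
\]
Comparing the two estimates gives $\theta^rh/r\le\ln(6/\epsilon)$. Using $r\le e^{\epsilon r}/\epsilon$, we obtain
\[
h\le re^{4\epsilon r}\ln(6/\epsilon)\le\epsilon^{-1}e^{5\epsilon r}\ln(6/\epsilon).
\]
This contradicts \eqref{eq:lower}. \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:reduction}}
\label{sec:redproof}

Put $\gamma=\epsilon/16$. The hypotheses give
\begin{equation}\label{eq:slots}
k\le k'\le(1+\gamma)k,\qquad(1-\gamma)bB\le k'\le bB.
\end{equation}
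The repair groups of an input bit are nonempty, so $n_0\ge8t$. Since $b\ge66/\epsilon^2$, it follows that $k\ge8000\,t/\epsilon^2$. Extra received symbols can only help, so we may assume $N\le2k$.

\subsubsection{Each bin consists mostly of slots}
By \eqref{eq:shift}, copy $c$ puts a check symbol in a given bin exactly when $cn_0/b$ lies in a certain half-open arc of the circle $\mathbb{R}/n_0\mathbb{Z}$. The arc has length $n_0-k_0\le\gamma n_0$, and the $b$ points $cn_0/b$ are equally spaced. So the bin has at most $\gamma b+1$ check symbols and at least $(1-\gamma)b-1$ slots.

\subsubsection{Making the bins independent}
Let
\[
x=\max\{0,\,|I|/k'-\gamma\},\qquad y=\max\{0,\,N/B-\gamma b\}.
\]
Consider a second experiment. Each slot is received independently with probability $x$, and the number of parities received is Poisson with mean $yB$. In this experiment the bins are independent, and each gets a Poisson number of parities with mean $y$.

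By Hoeffding's inequality, more than $|I|$ slots are received with probability at most $e^{-2\gamma^2k'}$. By \eqref{eq:uptail} with $a=\gamma bB\ge\gamma k$, more than $N$ parities are received with probability at most $e^{-\gamma^2k/4}$.

In the true experiment, the slots occupied by $I$ form a uniformly random set of size $|I|$. We can therefore couple the experiments so that the second received set lies inside the true one, except with probability
\[
2e^{-\gamma^2k/4}\le2e^{-7t}\le\delta/2.
\]
It remains to show that the second experiment fails with probability at most $\delta/2$.

\subsubsection{A bin is rarely unsolved}
Let $X$ be the number of symbols received in a given bin. By \eqref{eq:slots}, its mean satisfies
\begin{align*}
\mu&\ge(1-\gamma)\,b\,\frac{|I|+N}{k'}-2\gamma b-1\\
&\ge(1+\epsilon-6\gamma)\,b-1\ \ge\ (1+\epsilon/2)\,b.
\end{align*}
For $\mu\ge z$, the expression $(\mu-z)^2/(2\mu)$ increases with $\mu$. Taking $z=(1+\epsilon/4)b$ in \eqref{eq:lowtail} therefore gives
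\[
\Pr\big(X\le(1+\epsilon/4)b\big)\le e^{-\epsilon^2b/48}.
\]

Suppose that the bin receives $i$ slots and $j$ parities, with $i+j>(1+\epsilon/4)b$. The slots give $i$ distinct unit vectors. The parities give $j$ independent uniform vectors in $\F_2^b$. A union bound over the nonzero vectors orthogonal to the unit vectors shows that together they fail to span with probability at most $2^{b-i-j}\le2^{-\epsilon b/4}$. So the bin is unsolved with probability at most
\[
2e^{-\epsilon^2b/48}\le\frac1{2r_0}.
\]

\subsubsection{Every bit has many usable groups}
Fix a bit in one copy of the precode. Call one of its $8t$ groups \emph{usable} if all the bins containing that group's symbols are solved. Each group is usable with probability at least $1/2$.

The symbols of one copy lie in distinct bins. So the $8t$ groups involve disjoint sets of bins, and they are usable independently. By Hoeffding's inequality, fewer than $t$ are usable with probability at most $e^{-9t/4}$.

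There are $bB\ell\le2k^2$ precode bits in all. The probability that any of them has fewer than $t$ usable groups is at most
\[
2k^2(\delta/k)^{9/4}\le\delta/2,
\]
since $k\ge256$. Assume that this does not happen.

From each bin of a usable group, take $b$ received symbols that determine the bin. This gives a repair group of at most $r_0b$ received symbols. Different usable groups of a bit give disjoint repair groups, because every encoded symbol belongs to one bin. None of them uses the bin of the bit itself. This proves (i).

A bit of a parity is a sum of at most $b$ precode bits, all from one bin. The union of one repair group for each of them has at most $r_0b^2$ symbols and avoids that bin. This proves (ii). \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:back}}

By averaging, we can fix the seed and $n=(1+2\epsilon)k$ parities so that a random $(1+\epsilon)k$ of them are $r$-readable with probability at least $1/2$. Take $K$ from Lemma~\ref{lem:core}.

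Let $V$ be the space of inputs on which all symbols in $K$ vanish. Then $\dim V\ge(1-\epsilon/2)k$. Choose $\dim V$ input bits that form a coordinate system on $V$, and use them as the message. Encode an element of $V$ by the symbols outside $K$.

A message bit is not constant on $V$, so $K$ does not determine it. By the lemma it has more than $h/r$ repair groups of size at most $r$ with pairwise disjoint parts outside $K$. On $V$ the symbols in $K$ are zero, so those parts are themselves repair groups. The code has length at most $n$, which gives the stated rate. \hfill$\qed$

\end{document}
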